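\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cantor}{{}^{\nat}2}
\newcommand{\baire}{{}^{\nat}\nat}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\ZF}{\textup{\textsf{ZF}}}
\DeclareMathOperator{\lh}{lh}

\title{A short construction of a definable maximal cofinitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

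\begin{document}

\begin{abstract}
We give a short, self-contained proof in \ZF{} of Schrittesser's theorem that
some maximal cofinitary group is arithmetical. Maximality comes from a counting
argument, and cofinitariness from the scarcity of short cycles in a graph. One
more lemma shows that the same group is $\Sigma^0_2$, which recovers a theorem
of Mejak and Schrittesser.
\end{abstract}

\maketitle

A group of permutations of $\nat$ is called \emph{cofinitary} if the identity is
its only element with infinitely many fixed points. It is a \emph{maximal
cofinitary group} (MCG) if no larger group of permutations of $\nat$ is
cofinitary. Cameron's survey \cite{cameron} gives the algebraic background.

Zorn's lemma produces MCGs, and for a long time it was unclear whether one can be
written down. None is countable \cite{adeleke,truss}, or even contained in a
$K_\sigma$ set \cite{kastermans}. Assuming $V=L$, Gao and Zhang \cite{gao-zhang}
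found one with a co-analytic set of generators, and Kastermans \cite{kastermans}
one which is itself co-analytic. Horowitz and Shelah \cite{horowitz-shelah} then
constructed a Borel MCG in \ZF. Schrittesser \cite{constructing} simplified their
construction and proved the following.

\begin{itheorem}[\ZF]\label{t.main}
There is a maximal cofinitary group which is an arithmetical subset of $\baire$,
and hence Borel of finite rank. It can be taken to be isomorphic to the free group
on $\cantor$.
\end{itheorem}

A sharper bound was announced in \cite{constructing}, and proved by Mejak and
Schrittesser \cite{mejak-schrittesser} by adding further coding to the
construction.

\begin{itheorem}[\ZF]\label{t.sigma}
Some $\Pi^0_1$ subset of $\baire$ freely generates a $\Sigma^0_2$ maximal
cofinitary group.
\end{itheorem}

The purpose of this article is to give a simpler proof of Theorem~\ref{t.main}.
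We keep the plan of Horowitz and Shelah, which is to start from a free cofinitary
group with finite orbits and alter its generators on sparse sets. However, our
generators need no coordination beyond almost disjointness, we use no form of
Ramsey's theorem, and the case analysis for cofinitariness is replaced by one
lemma about cycles. Remark~\ref{r.comparison} says in detail what is taken from
earlier work and what has changed.

The group is built in Section~\ref{s.construction}, and the proof of
Theorem~\ref{t.main} ends with Proposition~\ref{p.arithmetical}. The rest of
Section~\ref{s.definition} shows that the same group witnesses
Theorem~\ref{t.sigma}.

\subsection*{Some notation}

We work in \ZF. The group of permutations of $X$ is $S(X)$, and
$S_\infty=S(\nat)$. The sets of binary sequences of length $n$, of finite length,
and of infinite length are ${}^n2$, ${}^{<\omega}2$, and $\cantor$. For
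$x\in\cantor$ we write $k\in x$ to mean $x(k)=1$. Complexity is measured in
$\baire$; a set is \emph{arithmetical} if it is $\Sigma^0_n$ (lightface) for
some~$n$.

A word $w=x_k^{\epsilon_k}\cdots x_1^{\epsilon_1}$, where $\epsilon_i=\pm1$, has
\emph{letters} $x_i$ and length $|w|=k$. The free group $\F(X)$ consists of the
reduced words with letters in $X$. If the letters of $w$ are sequences of length
at least $n$, then $w\res n$ is obtained by restricting each letter to $n$,
\emph{without} cancelling. Let
\[
W_n=\{v\in\F({}^n2) : |v|\le n\}.
\]
If $w\in\F(\cantor)$, then $w\res n\in W_n$ for all large $n$. Conversely, suppose
that words $v_n\in W_n$ are given for infinitely many $n$, and that
$v_m\res n=v_n$ whenever $n<m$ and both are given. Then there is a unique
$w\in\F(\cantor)$ with $w\res n=v_n$ for all these $n$. We call it their
\emph{limit}.

\section{A maximal cofinitary group without choice}\label{s.construction}

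The construction has three steps.
\begin{enumerate}[label={[S\arabic*]}]
\item We split $\nat$ into large finite intervals $I_n$, and define permutations
$c_x$, for $x\in\cantor$, which preserve each $I_n$.
\item We read $x$ as a list of requests of the form ``send $a$ to $b$''. A simple
rule decides which of them are granted. Composing $c_x$ with one transposition for
each granted request gives a generator $g_x$.
\item Given $f\in S_\infty$, either some $x$ grants infinitely many requests
$(a,f(a))$, or $f$ agrees with one word in the $c_x$ at so many points that the
transpositions cannot spoil the agreement. This gives maximality. The rule for
granting requests keeps the transpositions from creating many short cycles, and
this gives cofinitariness.
\end{enumerate}

\subsection{Ground-work: Finite actions of free groups}

\begin{lemma}\label{l.intervals}
There is a computable partition of $\nat$ into consecutive finite intervals
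$I_0,I_1,\dots$, with uniformly computable actions of $\F({}^n2)$ on $I_n$, such
that for all $n$:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{A} for each $a\in I_n$, the map $v\mapsto v\cdot a$ is injective on
$W_n$;
\item\label{B} $|I_n|>\min I_n+4n|W_n|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in{}^n2$, left multiplication by $s$ is a partial injection of the finite
set $W_n$ into itself. Let $\pi(s)$ be the lexicographically first permutation of
$W_n$ extending it. The resulting homomorphism $\pi\colon\F({}^n2)\to S(W_n)$ is
injective on $W_n$, because for $v\in W_n$ the permutation $\pi(v)$ sends the
empty word to $v$. So the action $v\cdot\sigma=\pi(v)\sigma$ on $S(W_n)$ satisfies
\ref{A}. Take just enough disjoint copies of this action to satisfy \ref{B}, and
number their points consecutively, starting with the first number not yet used.
\end{proof}

The \emph{level} of $a\in\nat$, written $\ell(a)$, is the $n$ such that
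$a\in I_n$. Define a homomorphism $w\mapsto c_w$ from $\F(\cantor)$ to $S_\infty$
by
\[
c_w(a)=(w\res n)\cdot a\qquad\text{for }a\in I_n.
\]

\subsection{Surgery by transpositions}

A \emph{request} is a pair $(a,b)\in\nat^2$ with $\ell(a)\le\ell(b)$. Its
\emph{level} is $n=\ell(a)$. If $b=v\cdot a$ for some $v\in W_n$, then $v$ is
unique by \ref{A}, and we call it the \emph{word} of the request. Otherwise the
request has no word. For requests $p$ and $p'$ of levels $n$ and $n'$, let
\[
p\prec p'\iff n<n'\text{, and $p,p'$ have words $v,v'$ such that }v'\res n=v.
\]
This is a computable strict partial order.

Fix computable enumerations without repetitions, $p_k=(a_k,b_k)$ of the requests
and $t_n$ of ${}^{<\omega}2$. For $s\in{}^{<\omega}2$ let
\[
A_s=\{n : s\subseteq t_n\text{, and }n>\ell(b_j)\text{ for all }j<\lh(s)\}.
\]
Each $A_s$ is infinite. If $s\subseteq s'$ then $A_s\supseteq A_{s'}$, and if $s$
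and $s'$ are incomparable then $A_s\cap A_{s'}=\emptyset$.

We say that $x\in\cantor$ \emph{grants} $p_k$ if $k\in x$ and
\begin{equation}\label{e.grant}
\ell(a_k)\in A_{x\res(j+1)}\quad\text{and}\quad p_j\not\prec p_k
\qquad\text{for all $j\in x$ with $j<k$.}
\end{equation}

\begin{lemma}\label{l.grant}
Let $x,y\in\cantor$ be distinct.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item\label{spaced} If $x$ grants $p_j$ and $p_k$, and $j<k$, then
$\ell(a_j)\le\ell(b_j)<\ell(a_k)\le\ell(b_k)$.
\item\label{antichain} No two requests granted by $x$ are $\prec$-comparable.
\item\label{ad} There are only finitely many levels at which $x$ and $y$ both
grant a request.
\end{enumerate}
\end{lemma}

\begin{proof}
Items \ref{spaced} and \ref{antichain} are immediate from \eqref{e.grant}. For
\ref{ad} we may assume that $x$ and $y$ are infinite as sets. Take $j\in x$ and
$j'\in y$ so large that $s=x\res(j+1)$ and $s'=y\res(j'+1)$ are incomparable. With
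finitely many exceptions, the requests granted by $x$ have their levels in $A_s$,
and those granted by $y$ have theirs in $A_{s'}$.
\end{proof}

Let $\tau_x$ be the permutation which exchanges $c_x(a)$ and $b$ for each request
$(a,b)$ granted by $x$, and fixes all other points. (If $c_x(a)=b$, this point is
fixed.) By \ref{spaced}, $\tau_x$ is well defined and moves at most two points of
each $I_n$. Put
\[
g_x=\tau_x\circ c_x,
\]
so that $g_x(a)=b$ whenever $x$ grants $(a,b)$. Extend $x\mapsto g_x$ to a
homomorphism $w\mapsto g_w$ on $\F(\cantor)$. Our group is
\[
\G=\{g_w : w\in\F(\cantor)\}.
\]

\begin{lemma}\label{l.close}
The permutations $g_w$ and $c_w$ differ at no more than $2|w|$ points of each
$I_n$.
\end{lemma}

\begin{proof}
For $w=x^{\pm1}$ this holds because $\tau_x$ moves at most two points of $I_n$.
Now let $w=x^{\epsilon}u$ and $a\in I_n$. If $g_w(a)\neq c_w(a)$, then either
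$g_u(a)\neq c_u(a)$, or $c_u(a)$ is one of the at most two points of $I_n$ where
$g_x^\epsilon$ and $c_x^\epsilon$ differ. The lemma follows by induction on $|w|$.
\end{proof}

\subsection{The direct route to maximality}

For $f\in\baire$, let $v_n(f)$ be the lexicographically first $v\in W_n$ such that
\[
f(a)=v\cdot a\quad\text{for more than $2n$ points }a\in I_n.
\]
If there is no such $v$, then $v_n(f)$ is undefined.

\begin{proposition}\label{p.max}
Every $f\in S_\infty$ agrees with some element of $\G$ at infinitely many points.
\end{proposition}

\begin{proof}
For each $n$ we pick a request $q_n=(a,f(a))$ with $a\in I_n$. If $v_n(f)$ is
defined, take the least $a$ with $f(a)=v_n(f)\cdot a$. If not, then at most
$2n|W_n|$ points $a\in I_n$ satisfy $f(a)\in W_n\cdot a$. As $f$ is injective, at
most $\min I_n$ of them satisfy $\ell(f(a))<n$. By \ref{B} some $a\in I_n$
satisfies neither condition, and we take the least one. In both cases,
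\begin{equation}\label{e.popular}
\text{if $q_n$ has a word, then this word is $v_n(f)$.}
\end{equation}

\smallskip\noindent
\emph{Case 1: There is $s$ such that for every $n\in A_s$ there is $m\in A_s$ with
$q_n\prec q_m$.} Taking least witnesses, we obtain a chain
$q_{n_0}\prec q_{n_1}\prec\cdots$. Let $w$ be the limit of the words of these
requests. By \eqref{e.popular}, $f$ agrees with $c_w$ at more than $2n_i\ge2|w|$
points of $I_{n_i}$. By Lemma~\ref{l.close}, $f$ agrees with $g_w$ at some point of
each $I_{n_i}$.

\smallskip\noindent
\emph{Case 2: Otherwise.} We define $s_0\subsetneq s_1\subsetneq\cdots$, starting
with $s_0=\emptyset$. Given $s_i$, let $n_i$ be the least element of $A_{s_i}$
such that
\begin{equation}\label{e.top}
q_{n_i}\not\prec q_m\quad\text{for all }m\in A_{s_i}.
\end{equation}
Write $q_{n_i}=p_{k_i}$. Then $k_i\ge\lh(s_i)$, since by the definition of
$A_{s_i}$ each $p_j$ with $j<\lh(s_i)$ has level less than $n_i$. Extend $s_i$ to a
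sequence $s_{i+1}$ of length $k_i+1$ whose only new $1$ is at position $k_i$.

Let $x=\bigcup_i s_i$. The elements of $x$ are $k_0<k_1<\cdots$, and
$x\res(k_i+1)=s_{i+1}$. For $i<j$ we have
\[
\ell(a_{k_j})=n_j\in A_{s_j}\subseteq A_{s_{i+1}}\subseteq A_{s_i},
\]
and so also $p_{k_i}\not\prec p_{k_j}$ by \eqref{e.top}. Thus $x$ grants every
$q_{n_j}$, and $f$ agrees with $g_x$ at some point of each $I_{n_j}$.
\end{proof}

\subsection{Cofinitariness}\label{s.cof}

Fix a nonempty word $w\in\F(\cantor)$. Let $X$ be the set of its letters, and let
$L=2|w|$. We define a graph $\Gamma$ on $\nat$, in which loops and parallel edges
are allowed. For each $x\in X$ it has two kinds of edges labelled $x$:
\begin{itemize}
\item an \emph{arc} from $a$ to $c_x(a)$, for each $a\in\nat$;
\item a \emph{switch} between $c_x(a)$ and $b$, for each request $(a,b)$ granted by
$x$ with $c_x(a)\neq b$.
\end{itemize}
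Every vertex has degree at most $3|X|$. The two ends of an arc have the same level.
The \emph{level} of a switch is that of its request, which is the lower of the
levels of its ends.

A walk may traverse edges in either direction. It is \emph{reduced} if no step is
followed at once by the reverse step along the same edge. A \emph{cycle} is a
closed walk of positive length which repeats no edge, and no vertex except that it
ends where it starts. We use two elementary facts. A reduced walk which visits a
vertex twice contains a cycle, namely any shortest closed segment of positive
length. And a reduced walk from $a$ which uses only arcs spells a reduced word
$u\in\F(X)$ and ends at $c_u(a)$.

By \ref{spaced} and \ref{ad}, we can fix $n^*\ge L$ such that the sequences
$x\res n^*$, for $x\in X$, are distinct, and
\begin{equation}\label{e.one}
\text{for each $n\ge n^*$, the graph $\Gamma$ has at most one switch of level $n$.}
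\end{equation}
Note that $u\res n\in W_n$ whenever $n\ge n^*$, $u\in\F(X)$, and $|u|\le L$.

\begin{lemma}\label{l.cycles}
The graph $\Gamma$ has only finitely many cycles of length at most $L$.
\end{lemma}

\begin{proof}
Let $C$ be such a cycle, and let $n$ be the least level of a vertex of $C$. Since
degrees are finite, it suffices to show that only finitely many $n$ arise in this
way. So suppose that $n\ge n^*$.

To leave $I_n$ and return, $C$ would need two different switches of level $n$. By
\eqref{e.one}, then, $C$ stays in $I_n$ and uses at most one switch. It does use
one, since otherwise a nonempty word in $W_n$ would fix a point of $I_n$, contrary
to \ref{A}. Say this switch comes from the request $(a,b)$, granted by $x\in X$.
The rest of $C$ joins $c_x(a)$ to $b$ by fewer than $L$ arcs. Hence $b=c_u(a)$ for
some $u\in\F(X)$ with $|u|\le L$. In other words,
\[
x\text{ grants a request of level $n$ whose word is }u\res n.
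\]
By \ref{antichain}, a given pair $(x,u)$ has this property for at most one $n$, and
there are only finitely many such pairs.
\end{proof}

The \emph{$w$-walk from $m$} is the walk which follows the computation of
$g_w(m)$, reading $w$ from right to left. For a factor $x$ it follows the arc
labelled $x$ forwards, and then crosses the switch labelled $x$ if there is one at
the vertex reached. For a factor $x^{-1}$ it first crosses the switch labelled $x$
if there is one at the current vertex, and then follows the arc labelled $x$
backwards. This walk has length between $1$ and $L$, and it ends at $g_w(m)$.

Every $w$-walk is reduced. Indeed, a step and its reverse have the same label $x$.
Since $w$ is reduced, they could only be consecutive within a block $x\cdots x$ or
$x^{-1}\cdots x^{-1}$ of $w$. But along such a block all arcs are traversed in the
same direction, and no two switches are consecutive.

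\begin{proposition}\label{p.cof}
For each nonempty $w\in\F(\cantor)$, the permutation $g_w$ has only finitely many
fixed points.
\end{proposition}

\begin{proof}
If $g_w(m)=m$, then the $w$-walk from $m$ is reduced and closed, so it contains a
cycle. Thus $m$ is within distance $L$ of one of the finitely many cycles of
Lemma~\ref{l.cycles}. Only finitely many vertices have this property.
\end{proof}

\begin{corollary}[\ZF]\label{c.mcg}
The group $\G$ is maximal cofinitary, and $w\mapsto g_w$ is an isomorphism from
$\F(\cantor)$ onto $\G$.
\end{corollary}

\begin{proof}
By Proposition~\ref{p.cof}, $\G$ is cofinitary and $w\mapsto g_w$ has trivial
kernel. Suppose $f$ lies in a cofinitary group containing $\G$. By
Proposition~\ref{p.max} there is $g\in\G$ such that $g^{-1}f$ has infinitely many
fixed points. Hence $f=g$.
\end{proof}

\section{Same construction, simple definition}\label{s.definition}

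The words $v_n(h)$, which gave us maximality, also recover $w$ from $h=g_w$.

\begin{lemma}\label{l.decode}
If $w\in\F(\cantor)$ and $w\res n\in W_n$, then $v_n(g_w)=w\res n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.close}, $g_w(a)=(w\res n)\cdot a$ for all $a\in I_n$ with at most
$2n$ exceptions. By \ref{B} this leaves more than $2n$ points. By \ref{A}, any
other word in $W_n$ can agree with $g_w$ only at the exceptional points.
\end{proof}

\begin{proposition}\label{p.arithmetical}
The group $\G$ is arithmetical.
\end{proposition}

\begin{proof}
For $h\in\baire$ and $N\in\nat$, let $\phi(h,N)$ be the statement
\[
\text{for all $n\ge N$, the word $v_n(h)$ is defined and }v_{n+1}(h)\res n=v_n(h).
\]
This is $\Pi^0_1$. When it holds, let $w(h,N)$ be the limit of the words $v_n(h)$
for $n\ge N$. The length, exponents, and letters of $w(h,N)$ are uniformly
computable from $h$ and $N$. By Lemma~\ref{l.decode},
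\begin{equation}\label{e.def}
h\in\G\iff(\exists N\in\nat)\;\big[\phi(h,N)\land h=g_{w(h,N)}\big].
\end{equation}
Whether $x$ grants $p_k$ is decidable from $x\res(k+1)$, so $g_x(m)=m'$ is an
arithmetical relation in $(x,m,m')$. Finally, for
$w=x_k^{\epsilon_k}\cdots x_1^{\epsilon_1}$, the equation $h=g_w$ says that for
every $m$ there is a finite sequence $m=m_0,m_1,\dots,m_k=h(m)$ with
$g_{x_i}^{\epsilon_i}(m_{i-1})=m_i$ for $1\le i\le k$. So the right-hand side of
\eqref{e.def} is arithmetical.
\end{proof}

Together with Corollary~\ref{c.mcg}, this proves Theorem~\ref{t.main}.

\medskip

For Theorem~\ref{t.sigma} we need to bound the search for granted requests in the
computation of $\tau_x$. Given $h\in\baire$, let
\[
\beta_h(n)=1+\max\big(\{n\}\cup\{\ell(h(m)) : \ell(m)\le n\}\big).
\]
This function is nondecreasing, and $\beta_h(n)>n$. Write $\beta_h^r$ for its
$r$-th iterate. Call $x\in\cantor$ \emph{$(h,r)$-bounded} if
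$\ell(b)\le\beta_h^r(\ell(a))$ for every request $(a,b)$ granted by $x$. In that
case $\ell(g_x^{\pm1}(m))\le\beta_h^r(\ell(m))$ for all $m$.

\begin{lemma}\label{l.bound}
If $h=g_w$, then there is $r$ such that every letter of $w$ is $(h,r)$-bounded.
\end{lemma}

\begin{proof}
We may assume that $w$ is nonempty, and we use the notation of
Section~\ref{s.cof}. A \emph{valley} of a walk is a segment both of whose ends have
level greater than $n$, where $n$ is the least level of a vertex in the segment. If
$n\ge n^*$, then by \eqref{e.one} the valley enters and leaves $I_n$ by the same
switch, so it visits a vertex twice. Hence a $w$-walk with a valley either visits a
level below $n^*$ or contains a cycle. By Lemma~\ref{l.cycles}, only finitely many
$w$-walks have a valley.

Suppose the lemma fails. Write $w=ux^{\epsilon}u'$, where $x$ is the leftmost
letter which is not $(h,r)$-bounded for any $r$. Composing the bounds for the
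letters of $u$, we find $r$ such that
\[
\ell\big(g_u^{-1}(h(m))\big)\le\beta_h^r(\ell(m))\quad\text{for all }m.
\]
Let $(a,b)$ be granted by $x$, with $\ell(a)<\ell(b)$. Define $m$ by $g_{u'}(m)=a$
if $\epsilon=1$, and by $g_{u'}(m)=c_x(a)$ if $\epsilon=-1$. The $w$-walk from $m$
visits $g_{u'}(m)$, which has level $\ell(a)$. Later it visits
$g_x^{\epsilon}(g_{u'}(m))=g_u^{-1}(h(m))$, which has level $\ell(b)$. If this walk
has no valley, then $\ell(m)\le\ell(a)$, and so
\[
\ell(b)\le\beta_h^r(\ell(m))\le\beta_h^r(\ell(a)).
\]
Different requests give different $m$, so this bound holds for all but finitely
many requests granted by $x$. After increasing $r$ it holds for all of them, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sigma}]
By \eqref{e.def} and Lemma~\ref{l.bound}, $h\in\G$ if and only if there are
$N,r\in\nat$ such that
\begin{enumerate}[label=(\roman*)]
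\item $\phi(h,N)$,
\item every letter of $w(h,N)$ is $(h,r)$-bounded, and
\item $h=g_{w(h,N)}$.
\end{enumerate}
A failure of (i) can be found by a search computable in $(h,N,r)$. If (i) holds,
the same is true of (ii). If (i) and (ii) hold, then for each letter $x$ we can
compute $\tau_x(m)$ by inspecting the finitely many requests $(a,b)$ with
$\ell(b)\le\beta_h^r(\ell(m))$. We can then compute $g_{w(h,N)}$ and search for a
failure of (iii). Running the three searches in parallel gives a procedure which
halts exactly when the conjunction of (i)--(iii) is false. So this conjunction is
$\Pi^0_1$, and $\G$ is $\Sigma^0_2$.

If $h=g_x$, then $x$ is $(h,1)$-bounded, because $b=h(a)$ whenever $x$ grants
$(a,b)$. Thus $h\in\{g_x : x\in\cantor\}$ if and only if (i)--(iii) hold with
$N=r=1$ and $v_1(h)$ is a single letter with exponent $1$. This condition is
$\Pi^0_1$.
\end{proof}

\begin{remark}\label{r.comparison}
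Several ingredients come from earlier work. The overall plan is due to Horowitz and
Shelah \cite{horowitz-shelah}. So are the use of finite quotients of free groups
and the idea of examining the lowest block visited by a closed path. They also use
the pigeonhole principle to find one word describing $f$ on a large part of a block
(Case~IIC in the proof of Claim~7 of the arXiv version). From Schrittesser
\cite{constructing} we take Lemma~\ref{l.intervals} and its proof, up to the size
of the intervals, as well as the order $\prec$ and the idea of eliminating real
quantifiers by reading a word off a group element. The sets $A_s$, the rule
\eqref{e.grant}, and the two cases in Proposition~\ref{p.max} are modelled on his
``good sequences'' for eventually different families \cite{compactness}, which were
carried over to groups in \cite{mejak-schrittesser}.

The savings have three sources.
\begin{enumerate}[label=(\arabic*)]
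\item In \cite{horowitz-shelah,constructing}, surgery changes a generator at three
points per site, and cofinitariness is proved by analysing the ways in which a path
can pass through these points. With the factorization $g_x=\tau_x\circ c_x$,
reduced words give reduced walks, and Lemma~\ref{l.cycles} is all that is needed.
\item In \cite{constructing,mejak-schrittesser}, agreement of $f$ with a word is
recorded at one point per interval, where surgery on another generator may destroy
it. Preventing this takes a second partial order and the ``semaphore'' of
\cite{constructing}, or the ``superspacedness'' of \cite{mejak-schrittesser}. We
count first and choose $q_n$ afterwards, so \eqref{e.popular} and
Lemma~\ref{l.close} remove the problem.
\item Our index $x$ is a list of requests rather than a code for a permutation.
The generator $g_x$ therefore does not depend on deciding whether some permutation
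is already caught, and no homogeneous sets have to be chosen definably. A single
dichotomy remains, and it is used only to verify maximality.
\end{enumerate}
\end{remark}

\section{The remaining question}

By a theorem of Dudley \cite{dudley}, a free group on continuum many generators
carries no Polish group topology. As observed in \cite{mejak-schrittesser}, it
follows that Theorem~\ref{t.sigma} is optimal for free groups. Schembecker
\cite{schembecker} has obtained $\Sigma^0_2$ MCGs which are not free, by forming
products with finite groups. To our knowledge the following question, which also
closes \cite{constructing}, is still open, and the present construction does not
answer it.

\begin{question}
Is some maximal cofinitary group closed in $S_\infty$?
\end{question}

\end{document}
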